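\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{remarka}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\Ml}{\mathcal M_{\mathrm{lac}}}
\newcommand{\HL}{M_{HL}}
\newcommand{\sC}{\mathscr C}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[General weight inequalities]{General weight inequalities for spherical maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize, up to a logarithmic factor, the weights $w$ for which the lacunary spherical maximal operator is bounded on $L^p(w)$ in dimensions $d\ge3$. The condition involves one spherical mean at a time and determines the critical exponent of every weight. For other dilation sets, including the full one, we reduce the weighted problem to radii in a single dyadic interval. We also treat a family of critical weights which contains $|x|^{1-d}$.
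\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge 3$ and let $\sigma$ be the rotation invariant probability measure on the unit sphere of $\R^d$. For a set of radii $\cE\subset(0,\infty)$ put
\[
A_tf(x)=\int f(x+t\omega)\,d\sigma(\omega),\qquad \cM_\cE f(x)=\sup_{t\in\cE}|A_tf(x)|.
\]
We write $\Ml$ if $\cE=\{2^k:k\in\Z\}$ and $\cM$ if $\cE=(0,\infty)$. Bounds for $\cM_\cE$ are understood to hold uniformly over the finite subsets of $\cE$. They then hold for the whole supremum if $f$ is continuous or $\cE$ is countable. A weight is a locally integrable function which is positive almost everywhere, and $w(F)=\int_Fw$. Without weights, $\cM$ is bounded on $L^p$ for $p>\frac d{d-1}$ (Stein \cite{Stein}) and $\Ml$ for $p>1$ (Calder\'on \cite{Calderon}).

Our subject is the problem of characterizing the weights $w$ for which $\cM_\cE$ is bounded on $L^p(w)$. It is Problem 4.1 in the survey of Roos and Seeger \cite{RS}, who describe a complete answer as out of reach for any $\cE$. The model is Muckenhoupt's theorem \cite{Muck}: for $p>1$ the Hardy--Littlewood operator $\HL$ is bounded on $L^p(w)$ exactly when the averages over individual cubes are uniformly bounded, that is, when $w\in A_p$.

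Power weights $|x|^a$ are well understood. Duoandikoetxea and Vega \cite{DV} showed that the $A_t$ are uniformly bounded on $L^p(|x|^a)$ if and only if $1-d\le a\le(d-1)(p-1)$, and that for $\Ml$ precisely the upper endpoint has to be removed. For $\cM$ and $p>\frac d{d-1}$ the range is $1-d\le a<(d-1)p-d$. Its interior is in \cite{DV}. The lower endpoint is due to J.~Lee \cite{JLee} for $p\ge2$, and for $p<2$ to Fraccaroli, Lee, Lei, Roos and Seeger \cite{FLLRS} and independently to Basak, Choudhary, Shen and Spector \cite{BCSS}. Other dilation sets are treated in \cite{DS,FRS,FLLRS}.

For general weights there are two kinds of sufficient conditions. The first consists of Muckenhoupt and reverse H\"older conditions, see Cowling, Garc\'ia-Cuerva and Gunawan \cite{CGG} and the sparse bounds of Lacey \cite{Lacey} and Beltran, Roos and Seeger \cite{BRS}. These conditions persist when $w$ is replaced by $w^{1+\varepsilon}$ for small $\varepsilon$, so the example $|x|^{1-d}$ shows that they are not necessary. The second kind, closest to our results, comes from the method of \cite{DV}. One assumes that the $A_t$ are uniformly bounded on $L^p(w)$ and interpolates with an unweighted estimate to gain decay in the frequency. This bounds $\Ml$ on $L^p(w^s)$ for $0\le s<1$, but gives no conclusion for $w$ itself.

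We obtain a criterion for $w$ itself. For $0<\alpha<1$ let
\[
\Psi_w(\alpha)=\sup_{k\in\Z}\,\sup_F\,\frac{w(\{A_{2^k}\one_F>\alpha\})}{w(F)},
\]
where $F$ runs over the Borel sets with $0<w(F)<\infty$.

\begin{thm}\label{thm:lac}
Let $d\ge3$, $1<p<\infty$, and let $w$ be a weight.

(i) If $\Ml$ is bounded on $L^p(w)$, then $\Psi_w(\alpha)\lesssim\alpha^{-p}$.

(ii) If $\Psi_w(\alpha)\lesssim\alpha^{-p}(\log\frac e\alpha)^{-\gamma}$ for some $\gamma>p+1$, then $\Ml$ is bounded on $L^p(w)$.

Consequently $\Ml$ is bounded on $L^p(w)$ if $p>p_w$ and unbounded if $p<p_w$, where
\[
p_w=\limsup_{\alpha\to0}\frac{\log\Psi_w(\alpha)}{\log(1/\alpha)}.
\]
\end{thm}

For open ranges of exponents the characterization is exact, and it can be put in pointwise form.

\begin{corollary}\label{cor:equiv}
Let $d\ge3$ and $1\le p_0<\infty$. The following are equivalent for a weight $w$.

(a) $\Ml$ is bounded on $L^p(w)$ for every $p>p_0$.

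(b) For every $p>p_0$ the operators $A_{2^k}$, $k\in\Z$, are uniformly bounded on $L^p(w)$.

(c) For every $p>p_0$ there is a constant $C$ such that, for each $k$, one can write $w=u_k\tilde u_k^{\,1-p}$ with $0<u_k,\tilde u_k<\infty$, $A_{2^k}u_k\le Cu_k$ and $A_{2^k}\tilde u_k\le C\tilde u_k$ almost everywhere.

In particular, if $\Ml w\le Cw$, then $\Ml$ is bounded on $L^p(w)$ for all $p>1$.
\end{corollary}

The equivalence of (a) and (b) fails for a single exponent $p$, by the example $w=|x|^{(d-1)(p-1)}$ from \cite{DV}. The same example shows that the necessary condition in Theorem \ref{thm:lac} is not sufficient.

For general $\cE$ let $\cE_k=\cE\cap[2^{-k},2^{1-k})$ and $M_k=\cM_{\cE_k}$, with $M_k=0$ if $\cE_k$ is empty. Given a weight $v$ and a function $w\ge0$, let $\Psi(\alpha)$ be the least constant such that
\begin{equation}\label{eq:Psi}
w(\{M_k\one_F>\alpha\})\le\Psi(\alpha)\,v(F)
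\end{equation}
for all $k\in\Z$ and all Borel sets $F$. The next statement includes Theorem \ref{thm:lac} and applies also to $\cM$.

\begin{thm}\label{thm:general}
Let $d\ge3$, $1<p<\infty$, let $v=w$ be a weight, and assume that $\cE_k\ne\emptyset$ for all $k$. For $\cM_\cE$ to be bounded on $L^p(w)$ it is necessary that $\Psi(\alpha)\lesssim\alpha^{-p}$, and it is sufficient that
\begin{equation}\label{eq:suff}
\int_0^1\big(\Psi(\alpha)\log\tfrac e\alpha\big)^{1/p}\,d\alpha<\infty.
\end{equation}
In particular, if the $M_k$ are uniformly bounded on $L^p(w)$, then $\cM_\cE$ is bounded on $L^q(w)$ for all $q>p$.
\end{thm}

Behind these results is a two-weight inequality. It says that passing from one dyadic interval of radii to all of them costs at most a logarithm.

\begin{thm}\label{thm:main}
Let $d\ge3$, $\cE\subset(0,\infty)$, $1<r<\infty$, $v\in A_r$ and $0\le w\le v$. Assume that $\Psi(\alpha)\le K\alpha^{-N}$ for some $K,N$ and all $0<\alpha<1$. Then for all Borel sets $F$ and $0<\alpha<1$,
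\begin{equation}\label{eq:main}
w(\{\cM_\cE\one_F>\alpha\})\le C\big(\Psi(\tfrac\alpha4)\log\tfrac e\alpha+\alpha^{-r}\big)\,v(F),
\end{equation}
where $C$ depends only on $d$, $r$, $K$, $N$ and the $A_r$ constant of $v$.
\end{thm}

It yields an inequality of Fefferman--Stein type in which the singular operator acts on $w$ rather than on a higher power of $w$.

\begin{corollary}\label{cor:FS}
Let $d\ge3$ and $1<p,s<\infty$. For all locally integrable $w\ge0$,
\[
\int(\Ml f)^p\,w\le C_{d,p,s}\int|f|^p\,\big(\HL[(\Ml w)^s]\big)^{1/s}.
\]
\end{corollary}

\subsection*{A family of critical weights}
Let $\mu$ be a positive Borel measure with $0<\HL\mu<\infty$ almost everywhere, and put
\[
w_\mu=(\HL\mu)^{\frac{d-1}d}.
\]
For the Dirac measure at the origin this is a multiple of $|x|^{1-d}$. Hence the exponent $\frac{d-1}d$ cannot be raised, and neither of the two earlier methods covers this family.

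\begin{thm}\label{thm:CR}
Let $d\ge3$. Let $p_*=\frac{d+1}d$ for $\Ml$ and $p_*=\frac{d^2+1}{d(d-1)}$ for $\cM$. If $p_*<p<\infty$, the operator is bounded on $L^p(w_\mu)$, uniformly in $\mu$. If $p<p_*$, there is no such uniform bound.
\end{thm}

\subsection*{The method and its limits}
Our starting point is the treatment of $|x|^{1-d}$ in \cite{FLLRS}. For that weight the frequency pieces of the operator do not decay. The remedy in \cite{FLLRS} is to let the relevant frequency depend on the position, and to use positivity to bring the operator norm $\sC$, made finite by a truncation, back into the estimate. This gives $\sC\lesssim1+\sC^{1-p/2}$.

A general weight has no distinguished point, so we let the test set $F$ determine the decomposition. Where $F$ has density at least $\beta$, about $\log\frac e{\alpha\beta}$ frequencies matter. Elsewhere we distribute $F$ among the scales by selecting spheres, and what remains is dominated by $\cM_\cE$ applied to a function whose norm is small with $\beta$. Choosing $\beta$ in terms of $\sC$ leads to $\sC\lesssim(\log\sC)^{1/q}$.

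We do not decide boundedness for weights in the logarithmic gap between the two conditions of Theorem \ref{thm:lac}. The case $d=2$ also remains open, because Lemma \ref{lem:shell} fails for tangent circles.

\section{Upper bounds}

We first prove Theorem \ref{thm:main} and then deduce Theorems \ref{thm:general} and \ref{thm:lac}. We may take $\cE$ to be finite. Implicit constants in the proof of Theorem \ref{thm:main} depend only on the quantities listed there.

We use standard properties of $v\in A_r$, see \cite[Ch.~IV]{GR}. The operator $\HL$ is bounded on $L^r(v)$, and on $L^{q'}(v^{1-q'})$ for $r\le q<\infty$. Moreover, there is $\eta>0$ such that
\begin{equation}\label{eq:Ainfty}
v(H)\lesssim(|H|/|R|)^\eta\,v(R)\quad\text{for all cubes $R$ and measurable $H\subset R$.}
\end{equation}

The first lemma is a form of the Marcinkiewicz theorem. It holds for any weight $v$ and any $w\ge0$.

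\begin{lemma}\label{lem:interp}
Let $T=\cM_{\cE'}$ with $\cE'$ finite. Suppose that $w(\{T\one_F>\alpha\})\le\Theta(\alpha)v(F)$ for all $F$ and $0<\alpha<1$, where $\Theta$ is nonincreasing. Then for $1\le p<\infty$,
\[
\|Tf\|_{L^p(w)}\le16\int_0^1\Theta(\alpha)^{1/p}\,d\alpha\ \|f\|_{L^p(v)}.
\]
\end{lemma}

\begin{proof}
Let $F_n=\{2^{n-1}<|f|\le2^n\}$ and $E_{n,l}=\{T\one_{F_n}>2^{-l}\}$. Since $T\one_{F_n}\le1$,
\[
Tf\le\sum_{l\ge1}2^{1-l}\sum_{n\in\Z}2^n\one_{E_{n,l}}.
\]
A sum of distinct powers of $2$ is at most twice the supremum of its terms. Hence
\[
\int\Big(\sum_n2^n\one_{E_{n,l}}\Big)^pw\le2^p\sum_n2^{np}w(E_{n,l})\le4^p\,\Theta(2^{-l})\,\|f\|_{L^p(v)}^p.
\]
Sum in $l$ by Minkowski's inequality and compare the sum with the integral.
\end{proof}

Fix $q=\max\{N,r\}+1$ and set
\[
\sC=\max\big\{e,\ \|\cM_\cE\|_{L^q(v)\to L^q(w)}\big\}.
\]
By Lemma \ref{lem:interp} each $M_k$ maps $L^q(v)$ to $L^q(w)$. As $\cE$ is finite, $\sC<\infty$. The main task is to bound $\sC$ independently of $\cE$. We need two unweighted estimates. The first rests on the $L^2$ argument of \cite{Stein}.

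\begin{lemma}\label{lem:L2}
Let $n\ge0$, and let $b\in L^2$ have integral zero over every dyadic cube of side length $2^{-k-n}$. Then $\|M_kb\|_2\lesssim2^{-n/3}\|b\|_2$.
\end{lemma}

\begin{proof}
By scaling let $k=0$. Since $d\ge3$, both $\widehat\sigma$ and $\nabla\widehat\sigma$ are $O((1+|\xi|)^{-1})$. If $\widehat g$ is supported where $1+|\xi|\approx2^j$, then $\|A_tg\|_2\lesssim2^{-j}\|g\|_2$ and $\|\partial_tA_tg\|_2\lesssim\|g\|_2$ for $1\le t\le2$. The inequality
\[
\sup_{1\le t\le2}|u(t)|^2\le\int_1^2\big(|u|^2+2|u||u'|\big)\,dt
\]
gives $\|M_0g\|_2\lesssim2^{-j/2}\|g\|_2$. Summing in $j$, we get $\|M_0b\|_2\lesssim\|b\|_{H^{-1/3}}$.

Poincar\'e's inequality on each cube shows that $|\langle b,\varphi\rangle|\lesssim2^{-n}\|b\|_2\|\nabla\varphi\|_2$ for test functions $\varphi$. Thus $\|b\|_{H^{-1}}\lesssim2^{-n}\|b\|_2$, and the lemma follows from $\|b\|_{H^{-1/3}}\le\|b\|_2^{2/3}\|b\|_{H^{-1}}^{1/3}$.
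\end{proof}

The second says that the mean of a thin shell over a much larger sphere can be estimated by spreading the mass of the shell over a ball.

\begin{lemma}\label{lem:shell}
Let $0<4\epsilon\le s\le t/2$ and $S=\{y:\,||y-z|-s|\le\epsilon\}$. Then for all $x$,
\[
A_t\one_S(x)\lesssim\frac\epsilon s\,A_t\one_{B(z,3s)}(x).
\]
\end{lemma}

\begin{proof}
Let $D=|x-z|$. The left side vanishes unless $|D-t|\le5s/4$, which we now assume. Then $D\approx t$. The sphere of radius $t$ about $x$ contains a point within distance $5s/4$ of $z$, so $A_t\one_{B(z,3s)}(x)\gtrsim(s/t)^{d-1}$.

With $u=\omega\cdot(z-x)/D$ we have
\[
|x+t\omega-z|^2=(D-t)^2+2tD(1-u).
\]
The condition $x+t\omega\in S$ therefore confines $u$ to an interval of length $O(s\epsilon/t^2)$ on which $1-u\lesssim s^2/t^2$. The distribution of $u$ under $\sigma$ has density $c_d(1-u^2)^{(d-3)/2}$. Since $d\ge3$, this density is $O((s/t)^{d-3})$ on that interval. Hence $A_t\one_S(x)\lesssim(\epsilon/s)(s/t)^{d-1}$.
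\end{proof}

Let $0<\alpha,\beta<1$. For the next two propositions $F$ is a finite union of half-open dyadic cubes of side length $\delta$, which we call cells. After subdividing we may assume $4\sqrt d\,\delta\le\min\cE$.

For a cube $Q$ let $Q^*$ be the concentric closed cube with $13$ times its side length. Note that $Q\subset R$ implies $Q^*\subset R^*$. A dyadic cube $Q$ is called \emph{heavy} if
\[
|F\cap Q^*|>\beta|Q|,
\]
and \emph{light} otherwise. Let $Q_k(x)$ be the dyadic cube of side length $2^{-k}$ containing $x$. Then $\{\cM_\cE\one_F>\alpha\}=E_{\mathrm h}\cup E_{\mathrm l}$, where
\begin{align*}
E_{\mathrm h}&=\{x:\ M_k\one_F(x)>\alpha\text{ for some $k$ with $Q_k(x)$ heavy}\},\\
E_{\mathrm l}&=\{x:\ M_k\one_F(x)>\alpha\text{ for some $k$ with $Q_k(x)$ light}\}.
\end{align*}

\begin{proposition}\label{prop:heavy}
We have
\[
w(E_{\mathrm h})\lesssim\big(\Psi(\tfrac\alpha4)\log\tfrac e{\alpha\beta}+\alpha^{-r}\big)\,v(F).
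\]
\end{proposition}

\begin{proof}
Let $I$ run through the maximal dyadic cubes with $|F\cap I|>2^{-d-2}\alpha|I|$, and write $\ell(I)$ for the side length. These finitely many cubes cover $F$. By maximality $a_I:=|F\cap I|/|I|\le\alpha/4$. The functions $b_I=\one_{F\cap I}-a_I\one_I$ have integral zero and are bounded by $1$. On $\Omega=\bigcup_II^*$ we have $\HL\one_F\gtrsim\alpha$, so
\begin{equation}\label{eq:Omega}
w(\Omega)\le v(\Omega)\lesssim\alpha^{-r}v(F).
\end{equation}
Heavy cubes have measure less than $|F|/\beta$, so each lies in a maximal heavy cube $R$. These cubes $R$ are disjoint and $\HL\one_F\gtrsim\beta$ on them. Hence
\begin{equation}\label{eq:sumR}
\sum_Rv(R)\lesssim\beta^{-r}v(F).
\end{equation}

For a positive integer $J$, to be chosen, define
\[
U_k=\bigcup_{2^{-k-J}\le\ell(I)<2^{-k}}F\cap I,\qquad b^R_m=\sum_{\substack{\ell(I)=2^{-m}\\ I\subset R^*}}b_I,\qquad B_R=\sum_{n>J}\sup_kM_kb^R_{k+n}.
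\]
Let $x\in E_{\mathrm h}\setminus\Omega$. Choose $k$, $t\in\cE_k$ and $R$ such that $A_t\one_F(x)>\alpha$ and $Q_k(x)\subset R$. The sphere of radius $t$ about $x$ meets no $I$ with $\ell(I)\ge2^{-k}$, because $x\notin I^*$. Every smaller $I$ which it meets lies in $R^*$. Since $\sum_Ia_I\one_I\le\alpha/4$, we obtain
\[
\alpha<M_k\one_{U_k}(x)+\tfrac\alpha4+B_R(x).
\]
Consequently, with $H_R=\{x\in R:B_R(x)>\alpha/2\}$,
\begin{equation}\label{eq:inclusion}
E_{\mathrm h}\subset\Omega\cup\bigcup_k\{M_k\one_{U_k}>\alpha/4\}\cup\bigcup_RH_R.
\end{equation}

Each point of $F$ belongs to at most $J$ of the sets $U_k$. Thus by \eqref{eq:Psi},
\begin{equation}\label{eq:window}
\sum_kw(\{M_k\one_{U_k}>\alpha/4\})\le J\,\Psi(\tfrac\alpha4)\,v(F).
\end{equation}
For fixed $R$ the $b_m^R$ vanish outside disjoint subsets of $R^*$, so $\sum_m\|b^R_m\|_2^2\le|R^*|$. Lemma \ref{lem:L2} gives
\[
\|B_R\|_2\le\sum_{n>J}\Big(\sum_k\|M_kb^R_{k+n}\|_2^2\Big)^{1/2}\lesssim2^{-J/3}|R|^{1/2},
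\]
and therefore $|H_R|\lesssim\alpha^{-2}2^{-2J/3}|R|$. From $w\le v$, \eqref{eq:Ainfty} and \eqref{eq:sumR} we get
\begin{equation}\label{eq:HR}
\sum_Rw(H_R)\lesssim(\alpha^{-2}2^{-2J/3})^\eta\beta^{-r}\,v(F).
\end{equation}
Let $J$ be the least positive integer with $(\alpha^{-2}2^{-2J/3})^\eta\le\beta^r$. Then $J\lesssim\log\frac e{\alpha\beta}$, and the assertion follows from \eqref{eq:Omega}, \eqref{eq:inclusion}, \eqref{eq:window} and \eqref{eq:HR}.
\end{proof}

The unknown norm enters in the estimate for the light cubes.

\begin{proposition}\label{prop:light}
We have
\[
w(E_{\mathrm l})\lesssim\big(\Psi(\tfrac\alpha4)+\sC^q\alpha^{-2q}\beta^{q-r}\big)\,v(F).
\]
\end{proposition}

\begin{proof}
A sphere $\Sigma$ with center $z$ and radius $s$ is said to be \emph{of generation $k$} if $s\in\cE_k$ and the cube $Q_\Sigma:=Q_k(z)$ is light.

We select spheres one generation at a time, in decreasing order of $k$, so that the small radii come first. Let $F'$ denote the part of $F$ which has not yet been removed; initially $F'=F$. As long as some sphere $\Sigma$ of the current generation satisfies $A_s\one_{F'}(z)>\alpha/2$, we select it and remove from $F'$ the union $F_\Sigma$ of all its cells which meet $\Sigma$. When there is no such sphere we pass to the next generation. Every selection removes a cell, so the process ends.

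The sets $F_\Sigma$ are disjoint, and $F_\Sigma\subset F\cap Q_\Sigma^*$. A cell contributes $O((\delta/s)^{d-1})$ to the mean over $\Sigma$. Hence $F_\Sigma$ has $\gtrsim\alpha(s/\delta)^{d-1}$ cells, that is,
\begin{equation}\label{eq:mass}
\frac{|F_\Sigma|}{|Q_\Sigma|}\gtrsim\alpha\,\frac\delta s.
\end{equation}
Let $V_k$ be the union of the sets $F_\Sigma$ removed in generation $k$, and put
\[
G=\sum_{\Sigma\text{ selected}}\frac{|F_\Sigma|}{|Q_\Sigma|}\,\one_{Q_\Sigma^*}.
\]
We claim that, for a constant $c>0$,
\begin{equation}\label{eq:lightincl}
E_{\mathrm l}\subset\bigcup_k\{M_k\one_{V_k\cup V_{k+1}}>\alpha/4\}\ \cup\ \{\cM_\cE G>c\alpha^2\}.
\end{equation}

Let $x\in E_{\mathrm l}$, and choose $k$ and $t\in\cE_k$ with $Q_k(x)$ light and $A_t\one_F(x)>\alpha$. The sphere of radius $t$ about $x$ is of generation $k$. Therefore $A_t\one_{F'}(x)\le\alpha/2$ when that generation is finished, and so
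\[
\sum_{k'\ge k}A_t\one_{V_{k'}}(x)>\alpha/2.
\]
If the terms $k'=k,k+1$ add up to more than $\alpha/4$, then $x$ lies in the first set in \eqref{eq:lightincl}. Otherwise the remaining terms do. A selected sphere of generation $k'\ge k+2$ has radius $s\le t/2$, and $F_\Sigma$ lies within distance $\sqrt d\,\delta\le s/4$ of it. Also $B(z,3s)\subset Q_\Sigma^*$. Lemma \ref{lem:shell} and \eqref{eq:mass} give
\[
A_t\one_{F_\Sigma}(x)\lesssim\frac\delta s\,A_t\one_{Q_\Sigma^*}(x)\lesssim\frac1\alpha\,\frac{|F_\Sigma|}{|Q_\Sigma|}\,A_t\one_{Q_\Sigma^*}(x).
\]
Summing over these spheres and using the positivity of $A_t$, we find $\alpha\lesssim\alpha^{-1}A_tG(x)$. This proves \eqref{eq:lightincl}.

The $V_k$ are disjoint subsets of $F$. By \eqref{eq:Psi} and the definition of $\sC$,
\begin{equation}\label{eq:selfbound}
w(E_{\mathrm l})\le2\,\Psi(\tfrac\alpha4)\,v(F)+\sC^q(c\alpha^2)^{-q}\|G\|_{L^q(v)}^q.
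\end{equation}
It remains to show that
\begin{equation}\label{eq:G}
\|G\|_{L^q(v)}^q\lesssim\beta^{q-r}v(F).
\end{equation}

Let $\rho=\min\{\beta,\HL\one_F\}$. Every light cube $R$ satisfies
\begin{equation}\label{eq:Carleson}
\sum_{\Sigma:\,Q_\Sigma\subset R}|F_\Sigma|\le|F\cap R^*|\lesssim\int_R\rho.
\end{equation}
Given $h\ge0$, put $m_Q=|Q|^{-1}\int_{Q^*}h$, so that $m_Q\le C\HL h$ on $Q$. For $\lambda>0$ consider the maximal cubes among those $Q_\Sigma$ for which $m_{Q_\Sigma}>\lambda$. They are light, disjoint, and contained in $\{C\HL h>\lambda\}$. Applying \eqref{eq:Carleson} to each of them, we get
\[
\int Gh=\int_0^\infty\sum_{\Sigma:\,m_{Q_\Sigma}>\lambda}|F_\Sigma|\,d\lambda
\lesssim\int_0^\infty\int_{\{C\HL h>\lambda\}}\rho\,dx\,d\lambda
\lesssim\int\rho\,\HL h.
\]
Since $\HL$ is bounded on $L^{q'}(v^{1-q'})$, duality yields $\|G\|_{L^q(v)}\lesssim\|\rho\|_{L^q(v)}$. Finally,
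\[
\int\rho^q\,v\le\beta^{q-r}\int(\HL\one_F)^r\,v\lesssim\beta^{q-r}v(F).
\]
This is \eqref{eq:G}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, concluded]
Apply the two propositions with
\[
\beta=(\alpha^2/\sC)^{q/(q-r)}.
\]
Then $\sC^q\alpha^{-2q}\beta^{q-r}=1$ and $\log\frac e{\alpha\beta}\lesssim\log\sC\,\log\frac e\alpha$. We obtain
\begin{equation}\label{eq:prelim}
w(\{\cM_\cE\one_F>\alpha\})\lesssim\log\sC\,\big(\Psi(\tfrac\alpha4)\log\tfrac e\alpha+\alpha^{-r}\big)\,v(F)
\end{equation}
for finite unions $F$ of dyadic cubes. The inequality extends to open sets by monotone convergence, and to Borel sets by the outer regularity of $v\,dx$.

Since $\Psi(\alpha)\le K\alpha^{-N}$ and $q>\max\{N,r\}$, Lemma \ref{lem:interp} and \eqref{eq:prelim} give
\[
\sC\lesssim(\log\sC)^{1/q}.
\]
As $\sC$ is finite, it follows that $\sC\lesssim1$. Inserting this in \eqref{eq:prelim} proves \eqref{eq:main}.
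\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:general} and \ref{thm:lac}]
The necessity is Chebyshev's inequality. Assume \eqref{eq:suff}. Since $\Psi$ is nonincreasing, $\Psi(\alpha)\lesssim\alpha^{-p}$. By Lemma \ref{lem:interp} the $A_t$, $t\in\cE$, are uniformly bounded on $L^p(w)$.

The measure $\sigma*\sigma$ has density $c_d|x|^{-1}(4-|x|^2)^{(d-3)/2}$ on $\{|x|<2\}$, which is bounded below on the unit ball. For a cube $Q$ choose $t\in\cE$ with $\operatorname{diam}Q\le t\le4\operatorname{diam}Q$. Then
\[
\one_Q\,\frac1{|Q|}\int_Q|f|\lesssim A_tA_t|f|.
\]
So the averages over cubes are uniformly bounded on $L^p(w)$, and $w\in A_p$. Hence $w\in A_r$ for some $r\in(1,p)$, see \cite[Ch.~IV]{GR}. Theorem \ref{thm:main}, Lemma \ref{lem:interp} and \eqref{eq:suff} now show that $\cM_\cE$ is bounded on $L^p(w)$.

If the $M_k$ are uniformly bounded on $L^p(w)$, then $\Psi(\alpha)\lesssim\alpha^{-p}$, and \eqref{eq:suff} holds for every larger exponent. In the lacunary case $\Psi=\Psi_w$, and the hypothesis of Theorem \ref{thm:lac}(ii) implies \eqref{eq:suff} because $(\gamma-1)/p>1$.
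\end{proof}

\begin{remarka}
In \cite{FLLRS} an $L^p(\ell^p)$ bound, obtained by adding up the scales, is interpolated with an $L^p(\ell^\infty)$ bound which contains the unknown norm. The two terms in \eqref{eq:selfbound} play these two roles, and the choice of $\beta$ replaces the interpolation. This way of closing an estimate is credited to Christ in \cite{Carbery}. It descends from \cite{NSW} and was applied to $\Ml$ in \cite{DV}.

Other ingredients also have precedents. Sorting Calder\'on--Zygmund cubes by size and using $L^2$ estimates is standard in the theory near $L^1$ \cite{Christ,STW}. The selection of spheres is in the spirit of C\'ordoba and Fefferman \cite{CF}. Lemma \ref{lem:shell} is a form of the known bound for the intersection of two annuli, see \cite{KW}. The proof of \eqref{eq:G} is the duality argument for tent spaces \cite{CMS}.
\end{remarka}

\section{Bounds for special classes of weights}

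\subsection{Factorized weights}
We prove Corollary \ref{cor:equiv}. Clearly (a) implies (b), and the converse is contained in Theorem \ref{thm:general}. The equivalence of (b) and (c) holds for each fixed $p$, by Schur's test and the argument of Coifman, Jones and Rubio de Francia \cite{CJR}. We include the details. Write $T=A_{2^k}$ and note that $T$ is symmetric.

Suppose that $w=u\tilde u^{1-p}$ with $Tu\le Cu$ and $T\tilde u\le C\tilde u$. H\"older's inequality gives $|Tf|^p\le(T\tilde u)^{p-1}\,T(|f|^p\tilde u^{1-p})$. Hence
\[
\int|Tf|^pw\le C^{p-1}\int T(|f|^p\tilde u^{1-p})\,u\le C^p\int|f|^pw.
\]

Conversely, let $T$ be bounded on $L^p(w)$, and so by duality on $L^{p'}(w^{1-p'})$. The operator
\[
Sh=\big[w^{-1/p}\,T(|h|^pw^{1/p})\big]^{1/p}+\big[w^{1/p}\,T(|h|^{p'}w^{-1/p})\big]^{1/p'}
\]
is countably subadditive. It is bounded on $L^{pp'}(dx)$ with a bound $B$ independent of $k$. Take a strictly positive $h_0\in L^{pp'}$ and let $H=\sum_{n\ge0}(2B)^{-n}S^nh_0$. Then $SH\le2BH$, so $u=H^pw^{1/p}$ and $\tilde u=H^{p'}w^{-1/p}$ have the properties in (c).

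If $\Ml w\le Cw$, then (c) holds with $u_k=w$ and $\tilde u_k=1$. \qed

\subsection{The Fefferman--Stein inequality}
To prove Corollary \ref{cor:FS} let
\[
v=\big(\HL[(\Ml w)^s]\big)^{1/s}.
\]
There is nothing to show if $w=0$ or $v\equiv\infty$. Otherwise $v$ is finite almost everywhere, and by Coifman and Rochberg \cite{CR} it is an $A_1$ weight with a constant depending only on $d$ and $s$. Since $A_tw\to w$ in $L^1_{\mathrm{loc}}$ as $t\to0$, we have $w\le\Ml w\le v$ almost everywhere. Moreover,
\[
\int A_{2^k}\one_F\,w=\int_FA_{2^k}w\le v(F),
\]
so $\Psi(\alpha)\le\alpha^{-1}$. Apply Theorem \ref{thm:main} with $1<r<p$, and then Lemma \ref{lem:interp}. \qed

\subsection{\texorpdfstring{Boundedness on $L^p(w_\mu)$ for $p>p_*$}{Boundedness for the critical weights}}
For both operators in Theorem \ref{thm:CR} we have the unweighted inequality
\begin{equation}\label{eq:improving}
|\{M_0\one_F>\alpha\}|\lesssim\big(\alpha^{-p_*}|F|\big)^d.
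\end{equation}
In the lacunary case it follows from the $L^{(d+1)/d}\to L^{d+1}$ bound for $A_1$ \cite{Littman,Strichartz}. In the full case it is the restricted weak type $(p_*,dp_*)$ estimate of S.~Lee \cite{SLee} for $\sup_{1\le t\le2}|A_tf|$.

Let $Q$ be a dyadic cube of side length $2^{-k}$, let $m=\inf_{Q^*}\HL\mu$, and let $\mu_1$ be the restriction of $\mu$ to the concentric triple of $Q^*$. The total mass of $\mu_1$ is $O(m|Q|)$, and $\HL(\mu-\mu_1)\lesssim m$ on $Q$. By the weak type $(1,1)$ of $\HL$ and Kolmogorov's inequality,
\[
w_\mu(E)\lesssim(|E|/|Q|)^{1/d}\,|Q|\,m^{\frac{d-1}d}\qquad\text{for }E\subset Q.
\]
Take $E=Q\cap\{M_k\one_F>\alpha\}$. This set depends only on $F\cap Q^*$, and rescaling \eqref{eq:improving} gives $(|E|/|Q|)^{1/d}\lesssim\alpha^{-p_*}|F\cap Q^*|/|Q|$. Hence
\[
w_\mu(E)\lesssim\alpha^{-p_*}|F\cap Q^*|\,m^{\frac{d-1}d}\le\alpha^{-p_*}w_\mu(F\cap Q^*).
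\]
Summing over $Q$ shows that $\Psi(\alpha)\lesssim\alpha^{-p_*}$ for $v=w=w_\mu$, uniformly in $\mu$. By \cite{CR} the $A_1$ constant of $w_\mu$ is bounded in terms of $d$. Theorem \ref{thm:main} with $r=N=p_*$ and Lemma \ref{lem:interp} give the first assertion of Theorem \ref{thm:CR}.

\subsection{\texorpdfstring{Failure of uniform bounds for $p<p_*$}{Failure of uniform bounds}}
We use Knapp's example. Write $x=(x',x_d)$, and for small $\epsilon>0$ let
\[
F=\{y:\ |y'|\le3\epsilon,\ |y_d-1|\le2\epsilon^2\}.
\]
For $\Ml$ let $P=\{|x'|\le\epsilon,\ |x_d|\le\epsilon^2\}$ and $t(x)=1$. For $\cM$ let $P=\{|x'|\le\epsilon,\ -1\le x_d\le0\}$ and $t(x)=1-x_d$. In both cases $x+t(x)\omega\in F$ whenever $x\in P$, $|\omega'|\le\epsilon$ and $\omega_d>0$. So the maximal function of $\one_F$ is $\gtrsim\epsilon^{d-1}$ on $P$.

Let $d\mu=|P|^{-1}\one_P\,dx$. Then $w_\mu(P)\ge|P|^{1/d}$, while $w_\mu\lesssim1$ on $F$. A bound on $L^p(w_\mu)$ which is uniform in $\mu$ would give
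\[
\epsilon^{(d-1)p}\,|P|^{1/d}\lesssim\epsilon^{d+1}.
\]
For $\Ml$ we have $|P|\approx\epsilon^{d+1}$, which forces $p\ge\frac{d+1}d$. For $\cM$ we have $|P|\approx\epsilon^{d-1}$, which forces $p\ge\frac{d^2+1}{d(d-1)}$. This completes the proof of Theorem \ref{thm:CR}. \qed

\end{document}
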